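# Jordan–Hölder theorems for thickenings and degenerations of piecewise hereditary algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angeleri Hügel, Koenig and Liu proved a Jordan–Hölder theorem for derived module categories of piecewise hereditary algebras over a field. We extend it to all complete thickenings of these algebras, and to all complete thickenings of the special fibres of a class of orders. This covers path algebras over noncommutative split local algebras, flat deformations over complete local rings, and the Geiss–Leclerc–Schröer algebras of all symmetrizable Cartan matrices. We classify all recollements of these rings. We also prove that tensoring with a finite dimensional split local algebra preserves the Jordan–Hölder property of an arbitrary algebra. Two counterexamples show that the main hypotheses cannot be omitted.

## 1. Introduction

Modules are right modules. For a ring $A$, write $D(A)=D(\mathrm{Mod}\,A)$ and $\operatorname{per}A=K^b(\mathrm{proj}\,A)$. A *recollement* of $D(A)$ always means a recollement by $D(B)$ and $D(C)$ for rings $B$ and $C$, with full embeddings $i_*\colon D(B)\to D(A)$ and $j_!\colon D(C)\to D(A)$.

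The same definition applies at the *levels* $D^-(\mathrm{Mod})$, $D^b(\mathrm{Mod})$ and $\operatorname{per}$, and, for finite dimensional algebras, at the level $D^b(\mathrm{mod})$. A nonzero ring is *derived simple* at a level if it has no recollement at that level with $B,C\ne0$. A *stratification* decomposes $A$ by a nontrivial recollement, then decomposes the outer rings, and so on, until only derived simple *factors* remain. The ring has the *Jordan–Hölder property* (JH) if this process always stops and the factors are unique up to order and derived equivalence.

### Previous results

JH holds for hereditary artin algebras [AKL1]. The main theorem of [AKL2] proves it for finite dimensional *piecewise hereditary* algebras, that is, those derived equivalent to a hereditary abelian category. The factors are then skew fields.

Later, Qin [Q] proved JH for derived discrete algebras over algebraically closed fields. It also holds for finite products of derived simple rings, such as finite group algebras [LY1] and commutative noetherian rings [AKLY], and in some small examples. It fails in general [CX], for finite dimensional algebras [AKLY], and even in finite global dimension [Ka, LY2]. To my knowledge, [AKL2] and [Q] are the strongest positive results for indecomposable algebras that are not derived simple.

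### New results

**Definition 1.1.** A *thickening* of a ring $A_0$ is a ring $A$ with ideals $A=I_0\supseteq I_1\supseteq\cdots$ such that:

- $A/I_1=A_0$ and $A=\varprojlim A/I_j$;
- each $I_j/I_{j+1}$ is isomorphic, as an $A$-bimodule, to a direct sum of copies of $A_0$. The sum may be empty or infinite.

Throughout, $R$ is a complete discrete valuation ring with uniformizer $\pi$ and fraction field $K$. An *order* is an $R$-algebra $\Lambda$ that is free of finite rank over $R$. Its *generic fibre* is $\Lambda_K=\Lambda\otimes_RK$, and its *special fibre* is $\Lambda/\pi\Lambda$. An object of an $R$-linear abelian category is *torsion-free* if $\pi$ acts on it as a monomorphism, and *torsion* if $\pi$ acts nilpotently.

**Definition 1.2.** An order $\Lambda$ of finite global dimension is *piecewise hereditary* if there is an $R$-linear triangle equivalence $\operatorname{per}\Lambda\simeq D^b(\mathcal A)$, where $\mathcal A$ is a noetherian $R$-linear abelian category with
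$$\operatorname{Ext}^3_{\mathcal A}=0,\qquad \operatorname{Ext}^2_{\mathcal A}(F,-)=0\ \text{ for all torsion-free }F.$$
The order is *balanced* if its two fibres have the same number of simple modules.

**Theorem A.** *Let $A_0$ be one of the following:*

- *a piecewise hereditary algebra $H$ over a field;*
- *the special fibre of a balanced piecewise hereditary order $\Lambda$, in which case put $H=\Lambda_K$.*

*Let $A$ be any ring derived equivalent to a thickening of $A_0$. Then $A$ is semiperfect. Let $P_1,\dots,P_n$ be its indecomposable projective modules.*

1. *The ring $A$ has JH at every level. The factors of every stratification are, up to order and Morita equivalence, the local rings $\operatorname{End}(P_1),\dots,\operatorname{End}(P_n)$.*
2. *The equivalence classes of recollements of $D(A)$ are in bijection with the thick subcategories of $\operatorname{per}H$ generated by exceptional sequences. Each recollement extends to a ladder that is infinite in both directions, and restricts, up to equivalence, to every level.*

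The case $A=A_0=H$ is the main theorem of [AKL2]. Here are some of the new cases.

**Corollary B.** *Theorem A applies to the following rings.*

1. *$H\otimes_kL$, where $H$ is a piecewise hereditary algebra over a field $k$, and $L$ is a possibly noncommutative $k$-algebra that is $\mathfrak m$-adically complete for an ideal $\mathfrak m$ with $L/\mathfrak m=k$.*
2. *Every algebra that is free of finite rank over a complete commutative noetherian local ring and has piecewise hereditary closed fibre.*
3. *Every Geiss–Leclerc–Schröer algebra $H_k(C,D,\Omega)$ [GLS1], for any field $k$, symmetrizable generalized Cartan matrix $C$, symmetrizer $D=\operatorname{diag}(c_i)$ and acyclic orientation $\Omega$. Its factors are the algebras $k[x]/(x^{c_i})$.*

For example, in (3) take $C$ connected and not of Dynkin type, and $D\neq 1$. The algebra has infinite global dimension and infinite representation type, and it is not derived simple. Thus it lies outside the classes listed above.

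The next theorem extends every positive result for algebras over a field, including Qin's. In it, derived equivalences are understood to be $k$-linear.

**Theorem C.** *Let $A$ be any algebra over a field $k$, and let $L$ be a finite dimensional $k$-algebra with $L/\operatorname{rad}L=k$. Up to equivalence, the recollements of $D(A\otimes L)$ are exactly those obtained from recollements of $D(A)$ by tensoring with $L$. Consequently, if $D(A)$ has JH with factors $B_i$, then $D(A\otimes L)$ has JH with factors $B_i\otimes L$.*

Section 8 shows that "balanced" cannot be dropped from Theorem A. It also shows that $L$ cannot be an arbitrary local artinian $k$-algebra in Corollary B or Theorem C. The latter example is a hereditary artinian ring without JH.

### Method and credit

We show that the presilting complexes over $A$ correspond to those over $H$, and deduce JH from this correspondence.

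The use of the braid group action to prove uniqueness comes from [AKL2]. Its use to construct integral forms goes back to Crawley-Boevey [CB]. Section 4 adapts Rickard's lifting method [Ric]; see [E, G] for silting versions over commutative bases, and [AH] for tensor products of silting-discrete and local algebras.

The main work is the comparison of an order with its generic fibre in Section 5. For their algebras, Geiss, Leclerc and Schröer [GLS2] introduced the order, compared the rigid locally free *modules* over it and its fibres, and computed their endomorphism rings. Recollements require control of arbitrary presilting *complexes*. We obtain this for all balanced piecewise hereditary orders, using a form of Mukai's lemma from the theory of sheaves on surfaces (compare [KO]).

## 2. Conventions and quoted results

Write $\operatorname{Hom}^i(X,Y)=\operatorname{Hom}(X,Y[i])$. A perfect complex $X$ is *presilting* if $\operatorname{Hom}^i(X,X)=0$ for $i>0$. It is *pretilting* if this holds for all $i\ne0$, and *exceptional* if in addition $\operatorname{End}X$ is a skew field.

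A sequence $(E_1,\dots,E_r)$ is *semiorthogonal* if $\operatorname{Hom}^*(E_j,E_i)=0$ for $j>i$. It is *full* if it generates $\operatorname{per}A$ as a thick subcategory. An *exceptional sequence* is a semiorthogonal sequence of exceptional objects.

The perpendicular categories $X^\perp$ and ${}^\perp X$ are formed in $\operatorname{per}A$ with respect to $\operatorname{Hom}^*$. We also put
$$\mathcal N(X)=\{N\in D(A):\operatorname{Hom}^*(X,N)=0\}.$$

We use three standard facts about an arbitrary ring $A$.

**(S1)** [B, N] Let $X,Z$ be perfect with $\operatorname{Hom}^*(X,Z)=0$, and let $\mathcal W=\operatorname{thick}(X\oplus Z)$. Every $Y\in\mathcal W$ lies in a functorial triangle $X'\to Y\to Z'\to$ with $X'\in\operatorname{thick}X$ and $Z'\in\operatorname{thick}Z$. Hence these two subcategories are each other's perpendiculars in $\mathcal W$, and each is equivalent to the quotient of $\mathcal W$ by the other. Iterating, a full semiorthogonal sequence gives exact projections onto the categories $\operatorname{thick}E_i$, and a direct sum decomposition of $K_0$.

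**(S2)** [Ke, N]; see also [AKLY, §2]. A recollement of $D(A)$ gives a pretilting complex $X=j_!C$, and a compact generator $Y=i_*B$ of the category $\mathcal N(X)$ with $\operatorname{Hom}^i(Y,Y)=0$ for $i\neq0$. Conversely, every such pair $(X,Y)$ gives a recollement with $C=\operatorname{End}X$ and $B=\operatorname{End}Y$. Its equivalence class determines, and is determined by, $\operatorname{thick}X$. If $(Z,X)$ is a full semiorthogonal pair, then $\mathcal N(X)$ is the localizing subcategory $\operatorname{Loc}Z$, whose compact objects form $\operatorname{thick}Z$.

**(S3)** [AKLY, §4]; see also [AKL1, §4] and [AKL2, Corollary 2.7(1)]. A recollement at any of the other levels gives a recollement of $D(A)$ with the same outer rings.

We also use three facts about a piecewise hereditary algebra $H$.

**(H1)** The pairwise nonisomorphic indecomposable summands of a presilting complex can be ordered into an exceptional sequence. For an exceptional pair $(E,F)$, the graded group $\operatorname{Hom}^*(E,F)$ is nonzero in at most one degree.

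Both statements follow from the Happel–Ringel lemma [HRi, 4.1, 4.2], since complexes over a hereditary category split into their cohomology objects.

**(H2)** Let $X$ be presilting. Each of $\operatorname{thick}X$, $X^\perp$ and ${}^\perp X$ is generated by a pretilting complex whose endomorphism algebra is piecewise hereditary or zero. The object $X$ together with either perpendicular category generates $\operatorname{per}H$. In particular, every exceptional sequence extends to a full one.

This follows by induction from the case of one exceptional object [AKL2, Theorem 5.1 and Proposition 5.8].

**(H3)** Any two full exceptional sequences in $\operatorname{per}H$ are related by shifts, left mutations and their inverses [Rin, KM, HRe]; see the proof of [AKL2, Theorem 5.7].

A left mutation replaces adjacent terms $(E,F)$ by $(F',E)$, where $F'$ is defined by a triangle
$$G\to F\to F'\to G[1],\qquad G\in\operatorname{thick}E,\quad \operatorname{Hom}^*(E,F')=0.\tag{2.1}$$

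## 3. A criterion for the Jordan–Hölder property

**Definition 3.1.** A ring $A$ is *modelled on* a piecewise hereditary algebra $H$ if there is a bijection $X\mapsto X^\flat$ between isomorphism classes of presilting complexes over $A$ and over $H$ that commutes with shifts and has the following properties.

- **(M1)** $X\oplus Y$ is presilting if and only if $X^\flat\oplus Y^\flat$ is. In that case $(X\oplus Y)^\flat\cong X^\flat\oplus Y^\flat$, and for each $i$,
$$\operatorname{Hom}^i(X,Y)=0\iff\operatorname{Hom}^i(X^\flat,Y^\flat)=0.$$
- **(M2)** $X$ generates $\operatorname{per}A$ if and only if $X^\flat$ generates $\operatorname{per}H$.
- **(M3)** If $X^\flat$ is indecomposable, then $\operatorname{End}X$ is local.

We call $X$ the *lift* of $X^\flat$. The definition depends only on the triangulated category $\operatorname{per}A$.

**Proposition 3.2.** *If $A$ is modelled on $H$, then all conclusions of Theorem A hold.*

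*Proof.* By (M1) and (M3), every presilting complex is a finite direct sum of objects with local endomorphism rings. In particular, $A$ is semiperfect. Let $\mathbb F(A)$ be the multiset of isomorphism classes of the rings $\operatorname{End}P_i$. Taking $Y=X$ in (M1) shows that $X$ is pretilting if and only if $X^\flat$ is.

*Step 1: orthogonality.* For all presilting $X$ and $Y$,
$$\operatorname{Hom}^*(X,Y)=0\iff\operatorname{Hom}^*(X^\flat,Y^\flat)=0.\tag{3.1}$$
Indeed, the left side makes $X[m]\oplus Y$ presilting for $m\gg0$, and the right side does the same for $X^\flat[m]\oplus Y^\flat$. In both cases (M1) applies.

*Step 2: subcategories.* Call a subcategory *standard* if it equals $\operatorname{thick}X$ for a presilting $X$. Given $X$, let $Z$ be the lift of a pretilting generator of $(X^\flat)^\perp$, which exists by (H2). By (3.1) and (M2), the pair $(Z,X)$ is semiorthogonal and full. Hence
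$$X^\perp=\operatorname{thick}Z,\qquad \operatorname{thick}X={}^\perp Z.$$
Symmetrically, ${}^\perp X$ is standard and has right perpendicular $\operatorname{thick}X$.

For presilting $Y$, applying (3.1) to $Y$ and $Z$ gives
$$Y\in\operatorname{thick}X\iff Y^\flat\in\operatorname{thick}X^\flat.$$
Thus $\operatorname{thick}X\mapsto\operatorname{thick}X^\flat$ is a well-defined bijection $\mathcal U\mapsto\mathcal U^\flat$ of standard subcategories. Over $H$, the standard subcategories are exactly those generated by exceptional sequences.

The bijection $\flat$ restricts to the presilting objects of $\mathcal U$ and $\mathcal U^\flat$, and it matches their generators. By (H2), $\mathcal U$ therefore has a pretilting generator. Moreover, every nonzero ring $B$ with $\operatorname{per}B\simeq\mathcal U$ is again modelled on a piecewise hereditary algebra.

*Step 3: the lifts of any full exceptional sequence have endomorphism rings $\mathbb F(A)$.* This holds for the sequence formed by the $P_i^\flat$. By (H3), it suffices to show that a mutation does not change the multiset of rings.

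Let $E,F,F'$ be the lifts of the objects in a mutation $(E^\flat,F^\flat)\mapsto(F'^\flat,E^\flat)$. By Steps 1 and 2, the pairs $(E,F)$ and $(F',E)$ are semiorthogonal and generate the same subcategory $\mathcal W$. By (S1),
$$\operatorname{thick}F\simeq\mathcal W/\operatorname{thick}E\simeq\operatorname{thick}F'.$$
The only indecomposable objects of $\operatorname{thick}F'^\flat$ are the shifts of $F'^\flat$. By Step 2, the only indecomposable presilting objects of $\operatorname{thick}F'$ are the shifts of $F'$. So the equivalence sends $F$ to a shift of $F'$, and $\operatorname{End}F\cong\operatorname{End}F'$.

*Step 4: recollements.* By (S2) and Step 2, the assignment $\operatorname{thick}(j_!C)$ is a bijection from equivalence classes of recollements to standard subcategories. Also, $i_*B$ is perfect and generates $(j_!C)^\perp$. So $B$ and $C$, when nonzero, are modelled on piecewise hereditary algebras.

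For $m\gg0$, the complex $j_!C[m]\oplus i_*B$ is a presilting generator of $\operatorname{per}A$. By (H1) and Step 3,
$$\mathbb F(A)=\mathbb F(B)\sqcup\mathbb F(C).\tag{3.2}$$

*Step 5: other levels.* Put $\mathcal U_0=\operatorname{thick}(j_!C)$. Step 2 gives standard subcategories $\mathcal U_m$, for $m\in\mathbb Z$, with $\mathcal U_{m+1}=\mathcal U_m^\perp$. By (S2), the right perpendicular of $\operatorname{Loc}\mathcal U_m$ in $D(A)$ is $\operatorname{Loc}\mathcal U_{m+1}$. This is the required ladder: each of the six functors has an infinite chain of left adjoints and of right adjoints.

Let $\Phi$ be one of the six functors and $\Psi$ its left adjoint. Both preserve compact objects, since their right adjoints preserve coproducts. For perfect $P$ we have
$$\operatorname{Hom}^*(P,\Phi N)=\operatorname{Hom}^*(\Psi P,N).$$
So $\Phi$ preserves complexes with bounded, or bounded above, cohomology. If $A$ is finite dimensional over $k$, then so are $B$ and $C$, and we may take the functors to be $k$-linear. The same formula then shows that $\Phi$ preserves finite dimensional total cohomology. This proves (2).

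*Step 6: induction.* By (S3), formula (3.2) holds for recollements at every level. If $n=1$, then $A$ is therefore derived simple at every level, and it is a matrix ring over $\operatorname{End}P_1$. If $n>1$, then $\operatorname{thick}P_1$ gives a nontrivial recollement at every level. Induction on $n$, using (3.2), proves (1). ∎

## 4. Thickenings

Let $A$ be a thickening of $A_0$. For $X\in\operatorname{per}A$, put $X_0=X\otimes_AA_0$.

**Lemma 4.1.** *If $\operatorname{Hom}^i(X_0,Y_0)=0$, then $\operatorname{Hom}^i(X,Y)=0$, and $\operatorname{Hom}^{i-1}(X,Y)\to\operatorname{Hom}^{i-1}(X_0,Y_0)$ is surjective.*

*Proof.* The complex $\operatorname{Hom}^\bullet_A(X,Y)$ has a complete separated filtration by the subcomplexes $F^j=\operatorname{Hom}^\bullet_A(X,YI_j)$. Each $F^j/F^{j+1}$ is a direct sum of copies of $F^0/F^1=\operatorname{Hom}^\bullet_{A_0}(X_0,Y_0)$.

So an $i$-cocycle in $F^j$ can be moved into $F^{j+1}$ by subtracting the coboundary of an element of $F^j$. Summing these corrections shows that $H^i(F^j)=0$ for all $j$. The cases $j=0$ and $j=1$ give the two assertions. ∎

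In particular, $X_0=0$ implies $X=0$, so reduction reflects isomorphisms. Also, $\operatorname{Hom}^*(X,Y)$ and $\operatorname{Hom}^*(X_0,Y_0)$ either both vanish or have the same highest nonzero degree. Hence $X$ is presilting if and only if $X_0$ is.

**Lemma 4.2.** *Reduction is a bijection on isomorphism classes of presilting complexes. A presilting complex $X$ is a generator if and only if $X_0$ is, and $\operatorname{End}X$ is local if and only if $\operatorname{End}X_0$ is.*

*Proof.* An isomorphism $X_0\to Y_0$ of presilting complexes lifts by Lemma 4.1, and the lift is an isomorphism. This proves injectivity. Likewise, $\operatorname{End}X\to\operatorname{End}X_0$ is surjective and reflects units. This proves the last assertion.

For surjectivity, let $W$ be presilting over $A_0$. Since $I_1I_j+I_jI_1\subseteq I_{j+1}$ and $A$ is complete, idempotent matrices lift from $A_0$ to $A$. So we can lift the terms of $W$ to a bounded graded finitely generated projective $A$-module $X$, and its differential to a map $d$ of degree one.

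Suppose that $d^2X\subseteq XI_j$ with $j\ge1$. Since $d^2$ commutes with $d$, it defines a $2$-cocycle in $\operatorname{Hom}^\bullet(W,XI_j/XI_{j+1})$. This complex is a direct sum of copies of $\operatorname{Hom}^\bullet(W,W)$, so the cocycle is a coboundary. Thus there is a map $h\colon X\to XI_j$ of degree one with
$$d^2\equiv dh+hd\pmod{I_{j+1}}.$$
Then $(d-h)^2X\subseteq XI_{j+1}$. The successive corrections converge to a differential lifting that of $W$.

If $X$ generates, then clearly so does $X_0$. Conversely, suppose that $X_0$ generates, and let $Y\in\operatorname{per}A$. By [IY, Proposition 2.8], for some $a\le b$,
$$Y_0\in\operatorname{add}X_0[a]*\operatorname{add}X_0[a+1]*\cdots*\operatorname{add}X_0[b].$$
So there is a triangle $V[a]\to Y_0\to W\to$, with $V\in\operatorname{add}X_0$ and $W$ in the extension product of the remaining terms. By the bijection just proved, $V\cong X'_0$ for some $X'\in\operatorname{add}X$. Since $\operatorname{Hom}^1(V[a],Y_0)=0$, the first map lifts to $X'[a]\to Y$. The cone of the lift reduces to $W$.

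After $b-a+1$ such steps we reach a complex with zero reduction, which is zero. Thus $Y\in\operatorname{thick}X$. ∎

**Proposition 4.3.** *If $A_0$ is modelled on $H$, then so is $A$.*

*Proof.* Use the bijection $X\mapsto(X_0)^\flat$. Only the last condition of (M1) remains to be checked. By Lemma 4.2, direct sum decompositions of presilting complexes lift. So we may assume that $X_0$ and $Y_0$ are indecomposable, with $X_0\oplus Y_0$ presilting.

By (H1), and (M1) for $A_0$, the group $\operatorname{Hom}^*(X_0,Y_0)$ is nonzero in at most one degree. By Lemma 4.1, $\operatorname{Hom}^*(X,Y)$ is nonzero in exactly the same degrees. ∎

## 5. Balanced piecewise hereditary orders

Fix such an order $\Lambda$, and let $n$ be the number of simple modules of each fibre. Identify $\operatorname{per}\Lambda$ with $D^b(\mathcal A)$, and let $H^a$ denote cohomology in $\mathcal A$. The goal of this section is the following theorem.

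**Theorem 5.1.** *The algebra $\Lambda_K$ is piecewise hereditary, and $\Lambda$ is modelled on it through $X\mapsto X_K$. For every presilting $X$, the $R$-module $\operatorname{Hom}^*(X,X)$ is free.*

Morphism groups in $\operatorname{per}\Lambda$ are finitely generated over $R$. So this category is Krull–Schmidt, and
$$\operatorname{Hom}^*(X_K,Y_K)=\operatorname{Hom}^*(X,Y)\otimes_RK.$$
Every $M\in\mathcal A$ has a largest torsion subobject $tM$, and $M/tM$ is torsion-free. If $F\in\mathcal A$ is torsion-free, then $\operatorname{Hom}(M,F)$ is $R$-free for all $M\in\mathcal A$, and $\operatorname{Ext}^1(F,-)$ is right exact. We call $M\in\mathcal A$ *rigid* if $\operatorname{Ext}^1(M,M)=0$.

### 5.1. The generic fibre

**Lemma 5.2.**

1. *Let $M$ be torsion-free and $M_K=U\oplus V$. There is an exact sequence $0\to M'\to M\to M''\to0$ of torsion-free objects with $M'_K\cong U$ and $M''_K\cong V$.*
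2. *The algebra $\Lambda_K$ is piecewise hereditary, and $K_0(\operatorname{per}\Lambda)\to K_0(\operatorname{per}\Lambda_K)$ is an isomorphism.*

*Proof.* (1) Let $e$ be the projection onto $V$, and choose $m$ with $f=\pi^me\in\operatorname{End}M$. Put $M'=\ker f$ and $M''=\operatorname{im}f$. Factor $f=\iota p$ through $M''$. From $f^2=\pi^mf$ we get $p\iota=\pi^m$. So the sequence splits over $K$, with the required summands.

(2) Let $\mathcal H$ consist of the objects isomorphic to $M_K$ for some $M\in\mathcal A$. We may always take $M$ torsion-free. Hence $\operatorname{Hom}^i(\mathcal H,\mathcal H)=0$ for $i\ne0,1$, and by (1), $\mathcal H$ is closed under summands. It follows that $X_K\cong\bigoplus_aH^a(X)_K[-a]$ for every $X$.

The objects $X_K$ form a triangulated subcategory containing $\Lambda_K$. So every perfect $\Lambda_K$-complex is a summand of one of them, and hence a direct sum of shifts of objects of $\mathcal H$. Thus $\mathcal H$ is the heart of a bounded t-structure with $\operatorname{Hom}^{\geq2}(\mathcal H,\mathcal H)=0$. Such a heart is hereditary, and its realization functor $D^b(\mathcal H)\to\operatorname{per}\Lambda_K$ is an equivalence [CR].

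The map on $K_0$ is now a surjection between free abelian groups of rank $n$. It is therefore an isomorphism. ∎

For a torsion object $T\in\mathcal A$, put
$$\chi(X,T)=\sum_i(-1)^i\operatorname{length}_R\operatorname{Hom}^i(X,T).$$
This is additive in $X$. Lemma 5.2(2) gives
$$\chi(X,T)\text{ depends only on }T\text{ and }[X_K];\qquad\text{in particular, }\chi(T,T)=0.\tag{5.1}$$

### 5.2. Presilting complexes split

**Lemma 5.3.**

1. *Let $0\to M'\to M\to M''\to0$ be exact, with $M$ rigid, $M''$ torsion-free and $\operatorname{Hom}(M',M'')=0$. Then $M'$ is rigid. If $M$ is torsion-free, then also $M''$ is rigid and $\operatorname{Hom}^*(M',M'')=0$.*
2. *Rigid objects of $\mathcal A$ are torsion-free.*
3. *Every presilting complex is a direct sum of shifts of rigid objects of $\mathcal A$.*
4. *If $T$ is a nonzero torsion quotient of a rigid object $M$, then $\chi(M,T)>0$.*

*Proof.* (1) Since $\operatorname{Ext}^2(M'',M)=0$, the group $\operatorname{Ext}^1(M',M)$ is a quotient of $\operatorname{Ext}^1(M,M)=0$. Since $\operatorname{Hom}(M',M'')=0$, the group $\operatorname{Ext}^1(M',M')$ embeds in it. So $M'$ is rigid.

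If $M$ is torsion-free, right exactness gives $\operatorname{Ext}^1(M,M'')=0$. The remaining claims follow from the exact sequence
$$0\to\operatorname{Ext}^1(M'',M'')\to\operatorname{Ext}^1(M,M'')\to\operatorname{Ext}^1(M',M'')\to0.$$

(2) If $M$ is rigid, then $tM$ is rigid by (1). Hence
$$0=\chi(tM,tM)\ge\operatorname{length}\operatorname{End}(tM),$$
and $tM=0$.

(3) Consider the standard spectral sequence
$$E_2^{p,q}=\bigoplus_a\operatorname{Ext}^p(H^aX,H^{a+q}X)\Longrightarrow\operatorname{Hom}^{p+q}(X,X).$$
It is supported in $0\le p\le2$, so the column $p=1$ survives. If $X$ is presilting, each $H^aX$ is therefore rigid, and so torsion-free. Then $\operatorname{Ext}^{\ge2}(H^aX,-)=0$, and $X$ splits into its cohomology objects.

(4) We have $\operatorname{Hom}(M,T)\ne0$. By (2) and right exactness, $\operatorname{Ext}^{\ge1}(M,T)=0$. ∎

### 5.3. Lifting exceptional sequences

Call $E\in\operatorname{per}\Lambda$ *$R$-exceptional* if it is pretilting and $\operatorname{End}E$ is a local hereditary order in a skew field. Then $E_K$ is exceptional. By Lemma 5.3, $E$ is a shift of a rigid object of $\mathcal A$.

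**Lemma 5.4.** *There is a full semiorthogonal sequence of $R$-exceptional objects.*

*Proof.* Write $\Lambda=\bigoplus_aM_a[a]$ with each $M_a$ rigid. Since $\Lambda$ is presilting, $\operatorname{Hom}^*(M_a,M_b)=0$ for $a>b$. So full semiorthogonal sequences of nonzero rigid objects of $\mathcal A$ exist.

A rigid object $Z$ is pretilting. Hence $K_0(\operatorname{thick}Z)=K_0(\operatorname{per}\operatorname{End}Z)$ is free on the isomorphism classes of indecomposable summands of $Z$. Such sequences therefore have length at most $n$. Choose one, $(Z_1,\dots,Z_r)$, of maximal length.

*Each $(Z_i)_K$ is a power of one exceptional object.* Suppose that this fails for $M=Z_i$. By (H1), $M_K=U\oplus V$ with $U,V\ne0$ and $\operatorname{Hom}^*(U,V)=0$. Take $M'$ and $M''$ as in Lemma 5.2(1). The group $\operatorname{Hom}(M',M'')$ is $R$-free and vanishes over $K$, so it is zero. By Lemma 5.3(1), $(M'',M')$ is a semiorthogonal pair of rigid objects.

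Let $N=Z_j$ with $j<i$, so that $\operatorname{Hom}^*(M,N)=0$. The graded groups $\operatorname{Hom}^*(M',N)$ and $\operatorname{Hom}^*(M'',N)$ vanish over $K$. Their degree zero parts are $R$-free, so both groups are concentrated in degree one. But
$$\operatorname{Hom}^p(M',N)\cong\operatorname{Hom}^{p+1}(M'',N)\quad\text{for all }p,$$
so both vanish. The same argument gives $\operatorname{Hom}^*(Z_j,M'\oplus M'')=0$ for $j>i$.

Replacing $M$ by $(M'',M')$ thus gives a longer full semiorthogonal sequence. This is a contradiction.

*The endomorphism rings.* We now have $(Z_i)_K\cong E_i^{m_i}$ for a full exceptional sequence $(E_i)$. The isomorphism of Lemma 5.2(2) is the direct sum of the maps $K_0(\operatorname{thick}Z_i)\to\mathbb Z[E_i]$, so each of these is an isomorphism. Hence $Z_i$ has just one indecomposable summand up to isomorphism, and that summand has generic fibre $E_i$. Replace $Z_i$ by this summand. Then $\Delta=\operatorname{End}Z_i$ is a local order in a skew field. It remains to show that $\Delta$ is hereditary.

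Since $\Lambda$ has finite global dimension, $\operatorname{per}\Lambda$ has a strong generator. Projecting onto $\operatorname{thick}Z_i\simeq\operatorname{per}\Delta$ gives an integer $d$ such that every perfect $\Delta$-complex is built from $\Delta$ in $d$ steps. By the ghost lemma [Ro], a composite of $d$ maps in $D(\Delta)$ that vanish on cohomology is zero whenever its source is perfect.

Let $N$ be a finitely generated $\Delta$-module. Let $P$ be a resolution of $N$ by finitely generated projectives, cut off to degrees $\ge-d-1$. The ghost lemma applies to
$$P\to N\to\Omega N[1]\to\cdots\to\Omega^dN[d].$$
The map $\operatorname{Ext}^d(N,\Omega^dN)\to\operatorname{Hom}^d(P,\Omega^dN)$ is injective. So the canonical class in $\operatorname{Ext}^d(N,\Omega^dN)$ vanishes, and $N$ has finite projective dimension.

If $N$ is $R$-free, its finite minimal free resolution stays exact and minimal modulo $\pi$. Over the local artinian ring $\Delta/\pi\Delta$, a radical map between nonzero free modules is never injective. So the resolution has length zero. In particular, all right ideals of $\Delta$ are free, and the noetherian ring $\Delta$ is hereditary. ∎

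**Lemma 5.5.** *Every full exceptional sequence over $\Lambda_K$ is the generic fibre of a full semiorthogonal sequence of $R$-exceptional objects.*

*Proof.* Let $E$ be $R$-exceptional and $X$ perfect. The complex $\mathbf R\mathrm{Hom}(E,X)$ has finitely generated total cohomology, so it is perfect over the hereditary ring $\operatorname{End}E$. Hence the inclusion of $\operatorname{thick}E$ into $\operatorname{per}\Lambda$ has a right adjoint. Using the duality $\mathbf R\mathrm{Hom}_\Lambda(-,\Lambda)$, we see that it also has a left adjoint.

So left and right mutations through $E$ exist. They are mutually inverse equivalences between ${}^\perp E$ and $E^\perp$, and therefore preserve $R$-exceptional objects. They commute with $-\otimes_RK$, by (2.1) and its dual. Now apply (H3) to the generic fibre of the sequence in Lemma 5.4. ∎

**Lemma 5.6.** *If $(E,F)$ is a semiorthogonal pair of $R$-exceptional objects, then $\operatorname{Hom}^*(E,F)$ is $R$-free.*

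*Proof.* After shifting, assume $E,F\in\mathcal A$. Only $\operatorname{Ext}^1(E,F)$ can have torsion. Form the triangle $G\to F\to F'\to$ of (2.1). The object $F'$ is $R$-exceptional, and $\operatorname{Hom}^*(E,G)=\operatorname{Hom}^*(E,F)$.

Over $\Delta=\operatorname{End}E$, complexes split into their cohomology. A finitely generated $\Delta$-module is the direct sum of a free module and a torsion module, and the torsion module is the cokernel of an injective endomorphism of a free module. Through $\operatorname{per}\Delta\simeq\operatorname{thick}E$ we obtain
$$G\cong E^a\oplus(E^b\oplus T)[-1].$$
Here $T$ corresponds to the torsion submodule of $\operatorname{Ext}^1(E,F)$. It is the cone of an endomorphism of some $E^c$ that is invertible over $K$. As $E$ is torsion-free, this endomorphism is a monomorphism, and $T$ is a torsion object of $\mathcal A$.

By construction, $\operatorname{Hom}^*(E,T)$ is concentrated in degree zero, and $T\in\operatorname{thick}E$. Thus
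$$\chi(E,T)\ge0,\qquad\chi(F,T)=0.$$

Suppose that $T\ne0$. The object $H^0F'$ maps onto $E^b\oplus T$, so it is nonzero. Hence $F'$ is a rigid object of $\mathcal A$, and there is an exact sequence
$$0\to E^a\to F\to F'\to E^b\oplus T\to0.$$
Let $N$ be the kernel of $F'\to E^b$. Then
$$0\to E^a\to F\to N\to T\to0$$
is exact. Since $\operatorname{Hom}(F,E)=0=\operatorname{Hom}(T,E)$, we have $\operatorname{Hom}(N,E^b)=0$. By Lemma 5.3(1), $N$ is rigid. Lemma 5.3(4) and (5.1) now give
$$0<\chi(N,T)=\chi(F,T)-a\,\chi(E,T)+\chi(T,T)\le0.$$
This contradiction shows that $T=0$. ∎

### 5.4. Uniqueness of lifts

**Lemma 5.7.** *Let $M,N\in\mathcal A$ be rigid with $M_K\cong N_K$.*

1. *We have $\operatorname{Ext}^1(N,M)=0$. The map $u\colon N^m\to M$ given by $R$-generators of $\operatorname{Hom}(N,M)$ is an epimorphism.*
2. *Suppose that $N=\bigoplus N_i^{m_i}$, where the $(N_i)_K$ are indecomposable and pairwise nonisomorphic. Then $M\cong N$.*

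*Proof.* (1) Let $T$ be a nonzero torsion quotient of $M$. By (5.1) and Lemma 5.3(4), $\chi(N,T)=\chi(M,T)>0$. Since $\operatorname{Ext}^2(N,T)=0$, it follows that
$$\operatorname{Hom}(N,T)\ne0.\tag{5.2}$$

Apply (5.2) to $M/\pi M$, divide by the image of a nonzero map from $N$, and repeat. Since $\mathcal A$ is noetherian, we get a finite filtration of $M/\pi M$ whose factors are quotients of $N$. By right exactness, $\operatorname{Ext}^1(N,M/\pi M)=0$. So $\pi$ acts surjectively on $\operatorname{Ext}^1(N,M)$, and this group vanishes by Nakayama's lemma.

Let $M'=\operatorname{im}u$. Some map $N\to M$ is invertible over $K$, so $M/M'$ is torsion. We have $\operatorname{Hom}(N,M')=\operatorname{Hom}(N,M)$ and $\operatorname{Ext}^1(N,M')=0$. Hence $\operatorname{Hom}(N,M/M')=0$, and (5.2) gives $M'=M$.

(2) Consider the exact sequence
$$0\to Z\to N^m\xrightarrow{u}M\to0.$$
The choice of $u$ gives $\operatorname{Ext}^1(N,Z)=0$. The exact sequence
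$$\operatorname{Ext}^1(N^m,Z)\to\operatorname{Ext}^1(Z,Z)\to\operatorname{Ext}^2(M,Z)=0$$
then shows that $Z$ is rigid.

Also $\operatorname{Hom}^1(M_K,Z_K)\cong\operatorname{Hom}^1(N_K,Z_K)=0$, so $Z_K$ is a summand of $N_K^m$. By the hypothesis on $N$, there is $N'\in\operatorname{add}N$ with $Z_K\cong N'_K$. By (1), $Z$ is a quotient of a power of $N'$.

Part (1), with $M$ and $N$ exchanged, gives $\operatorname{Ext}^1(M,N)=0$. By right exactness, $\operatorname{Ext}^1(M,Z)=0$. So $u$ splits and $M\in\operatorname{add}N$. Comparing multiplicities over $K$ gives $M\cong N$. ∎

*Proof of Theorem 5.1.* The algebra $\Lambda_K$ is piecewise hereditary by Lemma 5.2. The generic fibre of a presilting complex is clearly presilting.

Let $W$ be presilting over $\Lambda_K$. By (H1) and (H2), its indecomposable summands are terms of a full exceptional sequence. Lift this sequence by Lemma 5.5. Let $Y$ be the direct sum of the corresponding terms, with the same multiplicities as in $W$. Then $Y_K\cong W$. By Lemma 5.6, $\operatorname{Hom}^*(Y,Y)$ is $R$-free, so $Y$ is presilting. If $W$ is a generator, then so is $Y$. If $W$ is indecomposable, then $\operatorname{End}Y$ is local.

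Let $X$ be any presilting complex with $X_K\cong W$. By Lemma 5.3(3), both $X$ and $Y$ split into their cohomology objects, which are rigid. Taking cohomology with respect to the heart $\mathcal H$ gives $H^a(X)_K\cong H^a(Y)_K$ for all $a$. By Lemma 5.7(2), $X\cong Y$.

This proves bijectivity, freeness, (M2) and (M3). If $X$ and $X'$ are presilting and $X_K\oplus X'_K$ is presilting, then its lift is $X\oplus X'$, by the construction and uniqueness. The remaining part of (M1) follows from freeness. ∎

## 6. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* In the first case, $A_0=H$ is modelled on itself.

In the second case, $\Lambda$ is a thickening of $A_0$, with $I_j=\pi^j\Lambda$. Lemma 4.2 and Theorem 5.1 give a bijection $X_0\mapsto X_K$, where $X$ runs through the presilting $\Lambda$-complexes. If $X\oplus Y$ is presilting, then $\operatorname{Hom}^*(X,Y)$ is $R$-free, so
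$$\operatorname{Hom}^i(X_0,Y_0)\cong\operatorname{Hom}^i(X,Y)\otimes_RR/\pi R.$$
This gives the last condition of (M1). The other conditions follow directly from Section 4 and Theorem 5.1. Thus $A_0$ is modelled on $H=\Lambda_K$.

In both cases, Proposition 4.3 shows that $A$ is modelled on $H$. Proposition 3.2 finishes the proof. ∎

**Tensor orders.** Let $S$ be a hereditary order in a semisimple $K$-algebra. Let $M$ be an $R$-central $S$-bimodule that is free of finite rank over $R$, with $M^{\otimes_Sm}=0$ for $m\gg0$. Put $\Lambda=T_S(M)$.

Finitely generated torsion-free $S$-modules are projective. So $\Lambda$ is an order, and every finitely generated torsion-free $\Lambda$-module $N$ has the projective resolution
$$0\to N\otimes_SM\otimes_S\Lambda\to N\otimes_S\Lambda\to N\to0.$$
Syzygies are torsion-free, so $\Lambda$ has global dimension at most two. Hence $\Lambda$ is piecewise hereditary, with $\mathcal A=\operatorname{mod}\Lambda$.

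If $S$ is a product of $n$ maximal orders in skew fields, then both fibres have $n$ simple modules, and $\Lambda$ is balanced. In that case Theorem A applies to $\Lambda$ and to every $\Lambda/\pi^m\Lambda$, in equal or mixed characteristic.

*Proof of Corollary B.* In (1), take $I_j=H\otimes\mathfrak m^j$. In (2), take $I_j=\mathfrak m^jA$, where $\mathfrak m$ is the maximal ideal of the base ring. In both cases $I_j/I_{j+1}$ is the tensor product of $A_0$ with the vector space $\mathfrak m^j/\mathfrak m^{j+1}$, so we have a thickening.

For (3), [GLS2, Proposition 4.1] identifies $H_k(C,D,\Omega)$ with the special fibre of a tensor order over $k[[\pi]]$, with $S=\prod_ik[[\pi^{1/c_i}]]$. The indecomposable projectives of the special fibre have endomorphism rings $k[x]/(x^{c_i})$. ∎

## 7. Proof of Theorem C

Put $A'=A\otimes L$. We describe recollements by pairs as in (S2). The outer rings are $k$-algebras, being endomorphism rings in $k$-linear categories.

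Let $(X,Y)$ be a pair for $A$. A complex over $A'$ lies in $\mathcal N(X\otimes L)$ exactly when its restriction to $A$ lies in $\mathcal N(X)$. By adjunction, $Y\otimes L$ is a compact generator of $\mathcal N(X\otimes L)$. Since $L$ is finite dimensional, every $V\in D(A)$ satisfies
$$\operatorname{Hom}^*_{A'}(V\otimes L,V\otimes L)\cong\operatorname{Hom}^*_A(V,V)\otimes L.\tag{7.1}$$
So $(X\otimes L,Y\otimes L)$ defines a recollement with outer algebras $B\otimes L$ and $C\otimes L$.

For the converse, put $N_0=N\otimes^{\mathbf L}_Lk$ for $N\in D(A')$. This functor is left adjoint to restriction along $A'\to A$. The algebra $L$ has a finite chain of ideals whose factors are all the bimodule $k$. So $N$ has a finite filtration in $D(A')$ with all factors $N_0$. Hence $\mathbf R\mathrm{Hom}_{A'}(N,N')$ has a finite filtration with all factors $\mathbf R\mathrm{Hom}_A(N_0,N'_0)$. Lemma 4.1 therefore holds for all $N,N'\in D(A')$, and $N_0=0$ implies $N=0$.

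*Claim. Suppose that $\operatorname{Hom}^i(N,N)=0$ for $i\ne0$, and that $\operatorname{Hom}^i(N_0,N_0)=0$ for $i\gg0$. Then $N\cong N_0\otimes L$, and $\operatorname{Hom}^i(N_0,N_0)=0$ for $i\ne0$.*

By Lemma 4.1, the highest nonzero group $\operatorname{Hom}^i(N_0,N_0)$ is a quotient of $\operatorname{Hom}^i(N,N)$. So $\operatorname{Hom}^{>0}(N_0,N_0)=0$. The identity of $N_0=(N_0\otimes L)_0$ therefore lifts to a map $N\to N_0\otimes L$. Its cone has zero reduction, so the map is an isomorphism. Formula (7.1) completes the proof of the claim.

Now let $(X',Y')$ be a pair for $A'$. The complex $X=X'_0$ is perfect, so the claim applies to $X'$. Thus $X$ is pretilting and $X'\cong X\otimes L$.

Put $Y=Y'_0$. A free resolution of $k$ over $L$ shows that $Y$ lies in the localizing subcategory generated by the restriction of $Y'$ to $A$. Hence $Y\in\mathcal N(X)$. Restriction along $A'\to A$ sends $\mathcal N(X)$ into $\mathcal N(X')$, preserves coproducts, and kills no nonzero object. By adjunction, $Y$ is a compact generator of $\mathcal N(X)$.

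It follows that $Y\otimes L$ is compact in $\mathcal N(X')$. This category is the derived category of a ring, so $\operatorname{Hom}^*(Y\otimes L,Y\otimes L)$ is bounded. By (7.1), the claim applies to $Y'$. So $(X,Y)$ is a pair for $A$, and
$$(X',Y')\cong(X\otimes L,Y\otimes L).$$
In particular, the outer algebras are isomorphic to $B\otimes L$ and $C\otimes L$.

Thus an algebra is derived simple if and only if its tensor product with $L$ is. Applying the result repeatedly to the outer algebras shows that every iterated decomposition of $A\otimes L$ comes from one of $A$. The last assertion of the theorem follows. ∎

## 8. Two counterexamples

### 8.1. The order must be balanced

Let $k$ be algebraically closed and $R=k[[\pi]]$. Consider the quiver with arrows
$$a\colon0\to1,\qquad b\colon1\to2,\qquad c\colon2\to3,\qquad d\colon3\to1.$$
Compose paths from left to right. Let $\Lambda$ be its path algebra over $R$ modulo the relations
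$$bcd=\pi e_1,\qquad cdb=\pi e_2,\qquad dbc=\pi e_3.$$
The vertices $1,2,3$ give a hereditary order $\Gamma$ in $M_3(K)$, and $\Lambda$ is a tensor order over $R\times\Gamma$. By Section 6, $\Lambda$ is piecewise hereditary. Its special fibre has four simple modules, and its generic fibre has two.

**Proposition 8.1.** *The special fibre $A=\Lambda/\pi\Lambda$ does not have JH.*

*Proof.* Put $P_i=e_i\Lambda$. Let $W$ be the cokernel of the monomorphism $(a,d)\colon P_1\to P_0\oplus P_3$. It is an extension of $P_0/aP_1\cong R$ by $P_3$, so it is $R$-free. Put
$$X=P_0\oplus W,\qquad Z=P_2\oplus P_3.$$
Then $X\oplus Z$ generates $\operatorname{per}\Lambda$.

For a module $N$, the complex $\mathbf R\mathrm{Hom}(W,N)$ is
$$Ne_0\oplus Ne_3\to Ne_1,\qquad(x,y)\mapsto xa+yd.$$
This map is bijective for $N=P_2$ and $N=P_3$. For $N=P_0$, it is surjective with kernel spanned by $(\pi e_0,-abc)$. It is therefore also surjective for the quotient $W$ of $P_0\oplus P_3$. Since $Ze_0=0$, we conclude that $\operatorname{Hom}^*(X,Z)=0$ and that $X$ is pretilting.

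The canonical map $u\colon P_0\to W$ generates $\operatorname{Hom}(P_0,W)$ and is invertible over $K$. So $\operatorname{End}W=R$. By the kernel computation, $\operatorname{Hom}(W,P_0)$ has a generator $v$ with $vu=\pi$, and hence $uv=\pi$. The paths $c$ and $db$ satisfy the same relations between $P_2$ and $P_3$. Therefore
$$\operatorname{End}X\cong\operatorname{End}Z\cong\begin{pmatrix}R&R\\ \pi R&R\end{pmatrix}.$$

Now reduce modulo $\pi$. We obtain a full semiorthogonal pair $(Z_0,X_0)$ of pretilting $A$-complexes. Both have as endomorphism algebra the radical square zero algebra $N_2$ of the oriented $2$-cycle. This algebra is derived simple [Q, Theorem 1]. So $D(A)$ has a stratification with factors $N_2,N_2$.

On the other hand, $A$ is a one-point extension of $\Gamma/\pi\Gamma$. It therefore has a recollement with $k$ as an outer ring. The derived simple algebra $k$ is not derived equivalent to $N_2$. ∎

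### 8.2. Arbitrary local coefficients are not allowed

Let $F$ be a differential field of characteristic zero with surjective derivation, for example a differentially closed field. Let $k$ be its field of constants. Let $L=F((\partial^{-1}))$ be the skew field of formal pseudodifferential operators, with $\partial f=f\partial+f'$.

Let $A$ be the Kronecker algebra over $k$, tensored with $L$. It is hereditary and artinian on both sides, and it has a stratification with factors $L,L$.

**Proposition 8.2.** *For every $m\geq1$, the category $D(A)$ has a recollement in which one outer ring is a product of $m$ copies of the field $k((t))$. In particular, $A$ does not have JH.*

*Proof.* For a positive integer $\lambda$, let $X_\lambda$ be the representation $L\rightrightarrows L$ whose maps are the identity and left multiplication by $\lambda\partial$. The standard projective resolution shows that $\operatorname{Hom}(X_\lambda,X_\mu)$ and $\operatorname{Ext}^1(X_\lambda,X_\mu)$ are the kernel and cokernel of
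$$L\to L,\qquad x\mapsto\lambda x\partial-\mu\partial x.$$

If $\lambda\ne\mu$, this map raises the order by one and multiplies the leading coefficient by $\lambda-\mu$. By completeness, it is bijective. If $\lambda=\mu$, it sends $\sum f_i\partial^i$ to $-\lambda\sum f_i'\partial^i$. It is then surjective, with kernel $k((\partial^{-1}))$.

Thus $X_1\oplus\cdots\oplus X_m$ is pretilting, with endomorphism ring $k((t))^m$. Over a hereditary ring, every pretilting complex $X$ gives a recollement by derived categories of rings with $C=\operatorname{End}X$ [CX, Corollary 3.8]. ∎

## References

Statement numbers refer to the arXiv version where one is listed.

[AH] T. Aihara, T. Honma, *τ-tilting finite triangular matrix algebras*, J. Pure Appl. Algebra 225 (2021).

[AKL1] L. Angeleri Hügel, S. Koenig, Q. Liu, *On the uniqueness of stratifications of derived module categories*, J. Algebra 359 (2012); arXiv:1006.5301.

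[AKL2] L. Angeleri Hügel, S. Koenig, Q. Liu, *Jordan Hölder theorems for derived module categories of piecewise hereditary algebras*, J. Algebra 352 (2012); arXiv:1104.3418.

[AKLY] L. Angeleri Hügel, S. Koenig, Q. Liu, D. Yang, *Ladders and simplicity of derived module categories*, J. Algebra 472 (2017); arXiv:1310.3479.

[B] A. Bondal, *Representations of associative algebras and coherent sheaves*, Math. USSR Izv. 34 (1990).

[CB] W. Crawley-Boevey, *Rigid integral representations of quivers*, CMS Conf. Proc. 18 (1996).

[CR] X.-W. Chen, C. M. Ringel, *Hereditary triangulated categories*, J. Noncommut. Geom. 12 (2018).

[CX] H. Chen, C. Xi, *Good tilting modules and recollements of derived module categories*, Proc. London Math. Soc. 104 (2012); arXiv:1012.2176.

[E] F. Eisele, *Bijections of silting complexes and derived Picard groups*, J. London Math. Soc. 106 (2022).

[G] W. Gnedin, *Silting theory under change of rings*, arXiv:2204.00608.

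[GLS1] C. Geiss, B. Leclerc, J. Schröer, *Quivers with relations for symmetrizable Cartan matrices I: Foundations*, Invent. Math. 209 (2017).

[GLS2] C. Geiss, B. Leclerc, J. Schröer, *Rigid modules and Schur roots*, Math. Z. 295 (2020); arXiv:1812.09663.

[HRe] D. Happel, I. Reiten, *Hereditary abelian categories with tilting object over arbitrary base fields*, J. Algebra 256 (2002).

[HRi] D. Happel, C. M. Ringel, *Tilted algebras*, Trans. Amer. Math. Soc. 274 (1982).

[IY] O. Iyama, D. Yang, *Silting reduction and Calabi–Yau reduction of triangulated categories*, Trans. Amer. Math. Soc. 370 (2018).

[Ka] M. Kalck, *Derived categories of quasi-hereditary algebras and their derived composition series*, arXiv:1603.06490.

[Ke] B. Keller, *Deriving DG categories*, Ann. Sci. École Norm. Sup. 27 (1994).

[KM] D. Kussin, H. Meltzer, *The braid group action for exceptional curves*, Arch. Math. 79 (2002).

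[KO] S. Kuleshov, D. Orlov, *Exceptional sheaves on del Pezzo surfaces*, Russian Acad. Sci. Izv. Math. 44 (1995).

[LY1] Q. Liu, D. Yang, *Blocks of group algebras are derived simple*, Math. Z. 272 (2012); arXiv:1104.0500.

[LY2] Q. Liu, D. Yang, *Examples of finite dimensional algebras which do not satisfy the derived Jordan–Hölder property*, arXiv:1704.00398.

[N] A. Neeman, *The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel*, Ann. Sci. École Norm. Sup. 25 (1992).

[Q] Y. Qin, *Jordan–Hölder theorems for derived categories of derived discrete algebras*, J. Algebra 461 (2016); arXiv:1506.08266.

[Ric] J. Rickard, *Lifting theorems for tilting complexes*, J. Algebra 142 (1991).

[Rin] C. M. Ringel, *The braid group action on the set of exceptional sequences of a hereditary Artin algebra*, Contemp. Math. 171 (1994).

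[Ro] R. Rouquier, *Dimensions of triangulated categories*, J. K-Theory 1 (2008).
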